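# Line Search on Convex Functions: Faster than Golden Section and Bisection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many evaluations are needed to minimize a convex function of one variable when error is measured in function value. After $n$ queries, golden-section search has worst-case error of order $0.618^n$. Bisection, which also uses derivatives, has error of order $2^{-n}$. To our knowledge, no faster worst-case rates were known. We prove that neither method is optimal. On convex $1$-Lipschitz functions on $[0,1]$, a method that uses function values alone has error at most $2^{1-n}$, and a method that uses subgradients has error at most $4\cdot 8^{-n/2}$. Both follow from one inequality about splitting an interval, and both compute each query in closed form.

We also show that the optimal rates exist and are at least $0.285$. With subgradients, the minimax number of queries per bit of accuracy therefore lies between $0.55$ and $2/3$. Among methods whose queries respond to an added linear function only through the signs of the subgradients, the lower bound improves to $0.648$ queries per bit. The exact optimal constants remain open.

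## 1 Introduction

A line search learns about a function one point at a time. The classical methods keep very little of what they learn. Golden-section search records which of two values is smaller, and bisection records whether a derivative is positive. How large the values are plays no part in the next query.

Little is lost if the goal is to locate the minimizer. Kiefer [7] proved that Fibonacci search, the finite-horizon form of golden-section search, is minimax for unimodal functions. Witzgall [15] observed that convexity does not improve this worst case. The hard convex instances, however, become almost flat near their minimum. Their minimizer is difficult to find, but every nearby point is nearly as good. Witzgall therefore suggested that the uncertainty in the optimal *value* is the more sensible criterion for convex functions. It is now the standard criterion in the complexity theory of convex optimization [11, 12].

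### 1.1 Searching for a value

Under this criterion, the classical methods are slow on V-shaped functions. The slopes of such a function never shrink, so the error falls only as fast as the search interval. Yet a V is easy for a method that reads the values, because extending its two sides reveals the minimum. To conceal its minimum, a function has to bend at the queried points, and each bend reduces the slopes that remain available.

Flat functions thus hide the location at little cost in value, while steep functions give the location away. This raises the question we address:

> *Can convexity be used to beat golden-section search and bisection in the worst case? If so, how large can the improvement be?*

### 1.2 Main results

We answer the first question affirmatively for both oracles and give explicit bounds for the second. Table 1.1 summarizes the results.

**Table 1.1.** Worst-case factor by which the error shrinks per query. Parentheses give the number of queries per bit of accuracy.

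| Information | Classical method | This paper | Lower bound |
|---|---|---|---|
| Values | $0.618$ $(1.44)$ | $0.5$ $(1)$ | $0.285$ $(0.552)$ |
| Values and subgradients | $0.5$ $(1)$ | $0.354$ $(0.667)$ | $0.285$ $(0.552)$ |
| Same, tilt-invariant methods | $0.5$ $(1)$ | $0.354$ $(0.667)$ | $0.343$ $(0.648)$ |

**A splitting inequality.** We measure an interval by its width times the geometric mean of two slope gaps. This potential bounds the error on the interval. A query splits the interval in two, and each part has a worst-case potential. The query point can be chosen to give these two bounds any prescribed ratio. Their product is always at most one eighth of the square of the original potential (Lemma 3.3).

**Faster methods.** With subgradients, we make the two bounds equal and keep the part that contains a minimizer. The error then shrinks by $8^{-1/2}$ per query (Theorem 4.1). With values alone, two adjacent intervals must be kept. Making the bounds stand in the ratio $2:1$ gives the factor $1/2$ (Theorem 4.2). Function values alone thus achieve the rate of bisection.

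**Lower bounds.** No deterministic method has a factor below $0.285$ (Theorem 5.2). For the tilt-invariant methods of Definition 5.3, which include bisection and our subgradient method, the bound is $6-4\sqrt2\approx0.343$ (Theorem 5.4). Within this class, our factor is optimal up to about three percent.

**Beyond Lipschitz functions.** For continuous convex functions with no known bound on their slopes, the same query counts hold up to an additive $O(\log\log(1/\varepsilon))$ (Proposition 6.1).

### 1.3 Related work

The closest work designs line searches that use convexity to discard more of the interval. Den Boef and den Hertog [4] give a derivative-free method that at least halves the objective gap every two evaluations. Orseau and Hutter [13] give two methods that maintain a region containing the minimum. Their subgradient method halves the width of this region with each query, and their derivative-free method halves it every second query. These methods perform well in experiments, but the stated guarantees do not improve on the classical rates. Lemaréchal and Mifflin [8] prove superlinear convergence under further assumptions on the function, which is different from a guarantee that is uniform over all convex functions.

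Chernous'ko [3] and Sonnevend [16] studied optimal sequential search for convex minimization in the 1970s. We could not consult those two papers, and our account of the best previous rates rests on the more recent literature.

Lower bounds by resisting oracles are due to Nemirovski and Yudin [12]. For convex functions of one variable with range at most one, Nemirovski [11] places the query complexity between $\frac15\log_2(1/\varepsilon)$ and $\lceil\log_2(1/\varepsilon)\rceil$. We narrow these constants to $0.552$ and $2/3$. With noisy values the rates are polynomial [2]. Finding a zero is also a different problem; see Gross and Johnson [5] and, for functions with slopes bounded away from zero, Wang et al. [17].

Several of our ingredients are old. The triangle between a chord and two tangents underlies sandwich algorithms for approximating convex functions [1, 14]. Potentials that multiply a slope by a length or a residual appear in their analysis and in Radzik's analysis of Newton's method [10]. Worst cases with two linear pieces, paired with a decision that balances two one-sided losses, are used for zeros of convex functions in [5] and for convex cumulative hazards by Marla et al. [9]. Keeping two adjacent intervals and comparing two interior values is Kiefer's scheme [7]. Our contributions are the particular potential, its product inequality, and the two adversaries. The proofs use no results from these papers.

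### 1.4 Organization and notation

Section 2 defines the model. Section 3 introduces the potential, and Section 4 gives the two methods. Section 5 states the lower bounds, Section 6 removes the Lipschitz assumption, and Section 7 concludes. The appendices contain all proofs.

We write $n$ for the number of queries, $f^*$ for the minimum of $f$, and $\varphi=(1+\sqrt5)/2$. A *chord slope* of $f$ is a quotient $(f(y)-f(x))/(y-x)$ with $x<y$.

## 2 Model and Objective

### 2.1 Functions and oracles

Let $\mathcal F$ be the class of convex $1$-Lipschitz functions on $[0,1]$. Given a query $x\in[0,1]$, the *value oracle* returns $f(x)$. The *subgradient oracle* also returns some $g\in[-1,1]$ such that $f(y)\ge f(x)+g(y-x)$ for all $y\in[0,1]$.

A method is deterministic. It chooses each query from the earlier answers and finally returns a point $\hat x\in[0,1]$. Its *error* is $f(\hat x)-f^*$. We count only oracle calls and assume exact arithmetic.

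### 2.2 Minimax error

**Definition 2.1 (Minimax error).** For the value oracle, $e_n^{\rm val}$ is the infimum, over methods making $n$ queries, of the supremum of the error over $f\in\mathcal F$. For the subgradient oracle, $e_n^{\rm sub}$ is defined likewise, with the supremum also taken over admissible answers.

A method in this definition may depend on $n$. Clearly $e_n^{\rm sub}\le e_n^{\rm val}$.

**Proposition 2.2 (Existence of the optimal rates).** *The limits*
$$
\rho_{\rm val}=\lim_{n\to\infty}(e_n^{\rm val})^{1/n},\qquad
\rho_{\rm sub}=\lim_{n\to\infty}(e_n^{\rm sub})^{1/n}
$$
*exist.*

The proof places a scaled copy of the problem inside the region that the first queries leave unexplored (Appendix C).

**Example 2.3 (The classical rates are attained).** Let $f(x)=|x-c|$ with $c=\varphi^{-n}/2$. During $n\ge2$ interior evaluations, golden-section search always moves left, and its smallest interior query is $\varphi^{-n}$. Every evaluated point has error at least $\varphi^{-n}/2$, as does the endpoint $0$. For bisection, $c=2^{-n-1}$ gives error $2^{-n-1}$ in the same way. The classical rates are therefore the true worst-case rates of these methods on $\mathcal F$.

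## 3 A Potential for Convex Search

### 3.1 Cells and their potential

Suppose that $f$ is known at both ends of an interval, together with bounds on its slopes inside. Its graph then lies in a triangle formed by the chord and two bounding lines.

**Definition 3.1 (Cell and potential).** A *cell* is a triple $C=([a,b],s_-,s_+)$ such that $a<b$, the values $f(a)$ and $f(b)$ are known, and all chord slopes of $f$ on $[a,b]$ lie in $[s_-,s_+]$. Let $s$ be the slope of the chord from $a$ to $b$. The *slope gaps* and the *potential* of $C$ are
$$
\alpha=s-s_-,\qquad \beta=s_+-s,\qquad \Phi(C)=(b-a)\sqrt{\alpha\beta}.
$$

The potential vanishes when either gap does, and then $f$ is affine on the cell. In general it bounds the error of the better endpoint.

**Lemma 3.2 (Error certificate).** *For every cell $C$ on $[a,b]$,*
$$
\min\{f(a),f(b)\}-\min_{[a,b]}f\le \Phi(C)/2 .
$$

### 3.2 Splitting a cell

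Query the point $x=a+\tau(b-a)$, where $0<\tau<1$. Let $s'$ and $s''$ be the chord slopes over $[a,x]$ and $[x,b]$. By convexity, each of them bounds the slopes on the other side of $x$. We obtain the two *children*
$$
C_L=([a,x],s_-,s''),\qquad C_R=([x,b],s',s_+).
$$
No derivative is needed to form them.

The answer matters only through the bend $\delta=s''-s'$. A small bend makes one slope gap of each child small. A large bend uses up the other. For example, take $b-a=\alpha=\beta=1$ and $\tau=1/2$. Both children then have potential $\frac12\sqrt{\delta(1-\delta/2)}$. This is zero for an affine function ($\delta=0$) and for a V ($\delta=2$). Its maximum is $8^{-1/2}$.

### 3.3 Balancing the two children

Moving the query to the right raises the worst-case potential of the left child and lowers that of the right child. Their product stays under control.

**Lemma 3.3 (Splitting inequality).** *Let $C$ be a cell and $\kappa>0$. If $\Phi(C)>0$, choose $\tau\in(0,1)$ by*
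$$
\frac{\tau}{1-\tau}=\Bigl(\frac{\kappa\beta}{\alpha}\Bigr)^{2/3}. \tag{3.1}
$$
*If $\Phi(C)=0$, choose $\tau=1/2$. Whatever the value of $f$ at the query,*
$$
\Phi(C_L)\le\sqrt{\frac{\kappa}{8}}\;\Phi(C),\qquad
\Phi(C_R)\le\frac{\Phi(C)}{\sqrt{8\kappa}} .
$$

We call this step *splitting $C$ with weight $\kappa$*. Weight $1$ gives both children the factor $8^{-1/2}$. Weight $2$ gives the left child the factor $1/2$ and the right child the factor $1/4$. Weight $1/2$ exchanges these two factors.

## 4 Faster Line Search

### 4.1 Search with subgradients

The sign of a subgradient tells us which child to keep. Either sign may occur, so we balance the two children.

**Algorithm 4.1 (Balanced search).**

1. Query $0$ and $1$, obtaining subgradients $g_0$ and $g_1$. Set $C=([0,1],g_0,g_1)$.
2. Split $C$ with weight $1$. If the subgradient at the new point is nonnegative, replace $C$ by $C_L$. Otherwise replace it by $C_R$.
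3. Repeat Step 2. On stopping, return the endpoint of $C$ with the smaller value.

**Theorem 4.1 (Faster than bisection).** *For every $f\in\mathcal F$ and $n\ge2$, Algorithm 4.1 has error at most $4\cdot8^{-n/2}$ after $n$ queries. Hence $\rho_{\rm sub}\le 8^{-1/2}$.*

Accuracy $\varepsilon$ thus takes $\frac23\log_2(1/\varepsilon)+O(1)$ queries, one third fewer than bisection.

### 4.2 Search with values alone

Without a derivative, a single query does not tell us which child to keep. We therefore keep two adjacent cells, a *major* cell and a *minor* cell. Splitting the major cell gives an *inner* child, which is next to the minor cell, and an *outer* child. One comparison then removes one of the three cells.

Suppose we want the two potentials to be bounded by $K$ and $rK$, and both bounds to shrink by $r$ at each step. The inner child survives either outcome, so it should receive the factor $r^2$. The outer child should receive the factor $r$. In golden-section search the potential is length, and the constraint $r^2+r=1$ gives $r=0.618$. For our potential the constraint is $r^2\cdot r=1/8$, which gives $r=1/2$.

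**Algorithm 4.2 (Two-cell search).**

1. Query $0$ and $1$. Split $([0,1],-1,1)$ with weight $2$. The left child is the major cell and the right child is the minor cell.
2. Let $m$ be the common endpoint of the two cells. Split the major cell, with weight $2$ if the minor cell is on its right and weight $1/2$ otherwise. Let $x$ be the new point.
3. If $f(m)\le f(x)$, discard the outer child and make the old minor cell the major cell. Otherwise discard the old minor cell and make the outer child the major cell. In both cases the inner child becomes the minor cell.
4. Repeat Steps 2 and 3. On stopping, return the best of the three endpoints.

**Theorem 4.2 (Faster than golden section).** *For every $f\in\mathcal F$ and $n\ge3$, Algorithm 4.2 has error at most $2^{1-n}$ after $n$ evaluations. Hence $\rho_{\rm val}\le1/2$.*

Accuracy $\varepsilon$ takes $\log_2(1/\varepsilon)+O(1)$ evaluations, compared with about $1.44\log_2(1/\varepsilon)$ for golden-section search. Neither algorithm needs to know $n$ in advance. Both store a constant number of reals, and Lemma 3.2 gives both a certified stopping rule.

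## 5 Lower Bounds

### 5.1 An adversary with one kink

Both lower bounds use an adversary that maintains a convex, piecewise affine function $F$ on $\mathbb R$. It also maintains a *window* $(a,c,b)$ with $0\le a<c<b\le1$. The function is affine on $[a,c]$ and on $[c,b]$, and its slope jumps by $\sigma>0$ at $c$. All past queries lie outside $(a,b)$.

**Definition 5.1 (Moves).** A *left move* chooses $c'\in[c,b)$ and $a'\in[a,c')$. It replaces $F$ on $[a,c']$ by its chord and takes $(a',c',b)$ as the new window. A *right move* chooses $c'\in(a,c]$ and $b'\in(c',b]$. It replaces $F$ on $[c',b]$ by its chord and takes $(a,c',b')$ as the new window.

The new slope jump is
$$
\sigma'=\sigma\,\frac{c-a}{c'-a}\quad\text{(left move)},\qquad
\sigma'=\sigma\,\frac{b-c}{b-c'}\quad\text{(right move)}. \tag{5.1}
$$
The adversary can therefore move the kink away from a query, but it pays for this with a smaller slope jump.

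### 5.2 Arbitrary methods

Against an arbitrary method, the adversary must keep one slope of the window negative and the other positive. It keeps the left side steep and the right side nearly flat. Shortening the flat side costs no slope. When a query falls too far to the left, the adversary moves the kink and restores a standard shape.

**Theorem 5.2 (General lower bound).** *For every $n\ge0$ and $\eta\in(0,1/16)$,*
$$
e_n^{\rm val}\ge e_n^{\rm sub}\ge\frac{\eta}{8}\,\bigl[0.285\,(1-16\eta)\bigr]^{n+1}.
$$

Letting $\eta\downarrow0$ and using Section 4 gives
$$
0.285\le\rho_{\rm sub}\le8^{-1/2},\qquad \rho_{\rm sub}\le\rho_{\rm val}\le\tfrac12 .
$$

### 5.3 Tilt-invariant methods

The slope gaps do not change when an affine function is added to $f$. Algorithm 4.1 notices such a change only through the signs of the subgradients. We now show that it is close to optimal among all methods with this property.

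**Definition 5.3 (Tilt invariance).** Call two records of the same queries $x_1,\dots,x_k$ *equivalent* if there are constants $r,t$ such that the values differ by $r+tx_i$, the subgradients differ by $t$, and corresponding subgradients have the same sign. A method for the subgradient oracle is *tilt-invariant* if it makes the same next query after equivalent records and returns one of its query points.

The class contains bisection and Algorithm 4.1. It also contains the one-dimensional form of Kelley's method [6], which queries where the two current tangents meet.

**Theorem 5.4 (Tilt-invariant lower bound).** *Every tilt-invariant method making $n\ge1$ queries has worst-case error at least $\frac18(6-4\sqrt2)^n$ on $\mathcal F$.*

Against such a method, the adversary can postpone deciding which slope is zero, so it is free to move the kink in either direction. To obtain a factor below $0.343$, a method must use the position of zero within the range of possible slopes.

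## 6 Beyond Lipschitz Functions

The Lipschitz bound serves only to give a first cell of bounded potential. A convex function can be steep only near the ends of its domain. A short search over distances to the ends therefore supplies such a cell.

**Proposition 6.1 (Continuous convex functions).** *Let $f$ be continuous and convex on $[0,1]$, let $V=\max f-\min f$, and let $0<\varepsilon\le1/4$. Without knowing $V$, one can find a point with error at most $\varepsilon V$ using*
$$
\log_2(1/\varepsilon)+O(\log\log(1/\varepsilon))
$$
*values, or $\frac23\log_2(1/\varepsilon)+O(\log\log(1/\varepsilon))$ values and subgradients. All queries lie in $(0,1)$.*

Every $f\in\mathcal F$ has $V\le1$, so Theorem 5.2 applies to this larger class as well.

## 7 Conclusion

Golden-section search and bisection are not optimal for convex functions when error is measured in value. Tracking slope gaps together with widths gives strictly faster worst-case rates, at the cost of one closed-form calculation per query.

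We have not determined the optimal rates exactly. With subgradients, the rate lies in $[0.285,0.354]$. With values alone, it lies in $[0.285,0.5]$, and we do not know whether the two rates differ. Our lower bounds concern deterministic methods, and our upper bounds assume exact evaluations.

## References

[1] R. E. Burkard, H. W. Hamacher, and G. Rote. Sandwich approximation of univariate convex functions with an application to separable convex programming. *Naval Research Logistics* 38 (1991), 911–924.

[2] A. Carpentier, C. Rouyer, A. Tsybakov, and A. Akhavan. Sharp optimal algorithm for derivative-free stochastic convex optimization in one dimension. arXiv:2607.12938, 2026.

[3] F. L. Chernous'ko. The optimal search for the minimum of convex functions. *USSR Comput. Math. Math. Phys.* 10(6) (1970), 20–33.

[4] E. den Boef and D. den Hertog. Efficient line search methods for convex functions. *SIAM J. Optim.* 18 (2007), 338–363.

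[5] O. Gross and S. M. Johnson. Sequential minimax search for a zero of a convex function. *Math. Comp.* 13 (1959), 44–51.

[6] J. E. Kelley. The cutting-plane method for solving convex programs. *J. SIAM* 8 (1960), 703–712.

[7] J. Kiefer. Sequential minimax search for a maximum. *Proc. Amer. Math. Soc.* 4 (1953), 502–506.

[8] C. Lemaréchal and R. Mifflin. Global and superlinear convergence of an algorithm for one-dimensional minimization of convex functions. *Math. Programming* 24 (1982), 241–256.

[9] L. Marla, Y. Xu, and B. Zhou. Offline learning of reserve prices from censored bids. arXiv:2611.06067, 2026.

[10] T. Radzik. Newton's method for fractional combinatorial optimization. *Proc. 33rd FOCS* (1992), 659–669.

[11] A. Nemirovski. *Efficient Methods in Convex Programming*. Lecture notes, Technion, 1994–95, Lecture 1.

[12] A. Nemirovski and D. Yudin. *Problem Complexity and Method Efficiency in Optimization*. Wiley, 1983.

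[13] L. Orseau and M. Hutter. Line search for convex minimization. arXiv:2307.16560, 2023.

[14] G. Rote. The convergence rate of the sandwich algorithm for approximating convex functions. *Computing* 48 (1992), 337–361.

[15] C. Witzgall. Fibonacci search with arbitrary first evaluation. *Fibonacci Quarterly* 10(2) (1972), 113–134, 146.

[16] G. Sonnevend. On optimization of algorithms for function minimization. *USSR Comput. Math. Math. Phys.* 17 (1977).

[17] J. Wang, H. Chen, and Y. Xia. Minimax-optimal root finding for monotone concave functions. arXiv:2612.46638.

## A Proofs for the Upper Bounds

### A.1 The potential

*Proof of Lemma 3.2.* Let $\ell$ be the chord of $f$ over $[a,b]$. The slope bounds give $f(x)\ge f(a)+s_-(x-a)$ and $f(x)\ge f(b)-s_+(b-x)$ for $x\in[a,b]$. Hence
$$
\ell(x)-f(x)\le\min\{\alpha(x-a),\,\beta(b-x)\}
\le\sqrt{\alpha\beta(x-a)(b-x)}\le\Phi(C)/2 .
$$
The claim follows because $\ell(x)\ge\min\{f(a),f(b)\}$. ∎

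*Proof of Lemma 3.3.* Put $w=b-a$ and $\delta=s''-s'\ge0$. Since $s=\tau s'+(1-\tau)s''$, we have $s'=s-(1-\tau)\delta$ and $s''=s+\tau\delta$.

The left child has slope gaps $\alpha-(1-\tau)\delta$ and $\delta$. The right child has slope gaps $\delta$ and $\beta-\tau\delta$. All four are nonnegative. If $\Phi(C)=0$, this forces $\delta=0$, and both children have potential zero.

Now let $\Phi(C)>0$. Apply the inequality $y(A-y)\le A^2/4$ first with $(A,y)=(\alpha,(1-\tau)\delta)$ and then with $(A,y)=(\beta,\tau\delta)$. This gives
$$
\Phi(C_L)=\tau w\sqrt{\delta\,(\alpha-(1-\tau)\delta)}\le\frac{w\alpha\tau}{2\sqrt{1-\tau}}=:L,
$$
$$
\Phi(C_R)=(1-\tau)w\sqrt{\delta\,(\beta-\tau\delta)}\le\frac{w\beta(1-\tau)}{2\sqrt\tau}=:R .
$$
The two bounds satisfy
$$
LR=\frac{\sqrt{\tau(1-\tau)}}{4}\,\Phi(C)^2\le\frac{\Phi(C)^2}{8},
\qquad
\frac LR=\frac\alpha\beta\Bigl(\frac{\tau}{1-\tau}\Bigr)^{3/2}=\kappa,
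$$
where the last equality is (3.1). Multiplying and dividing these two relations proves the lemma. ∎

### A.2 The two methods

We analyze both algorithms from an arbitrary first cell $C_0$. Here a minimizer means a minimizer of $f$ over the interval of $C_0$. In Algorithms 4.1 and 4.2, the first cell has width one and $\alpha+\beta\le2$, so $\Phi(C_0)\le1$.

*Proof of Theorem 4.1.* If the subgradient at $x$ is nonnegative, then $f(y)\ge f(x)$ for all $y\ge x$. If it is negative, the same holds for all $y\le x$. The current cell therefore always contains a minimizer.

By Lemma 3.3, its potential after $k$ splits is at most $8^{-k/2}\Phi(C_0)$. By Lemma 3.2, the error is at most
$$
\tfrac12\,8^{-k/2}\,\Phi(C_0). \tag{A.1}
$$
Take $k=n-2$. ∎

*Proof of Theorem 4.2.* Put $K_k=2^{-k}\Phi(C_0)$. We show by induction that the following hold after $k\ge1$ splits:

- the two cells are adjacent, and their union contains a minimizer;
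- the major cell has potential at most $K_k$;
- the minor cell has potential at most $K_k/2$.

For $k=1$, this is Lemma 3.3 with weight $2$.

In the next split, the choice of weight gives the inner child potential at most $K_k/4$ and the outer child potential at most $K_k/2$. The three cells appear in the order minor, inner, outer, from left to right or from right to left. They are separated by $m$ and $x$.

Suppose $f(m)\le f(x)$. Convexity gives $f\ge f(x)$ on the outer child, so the other two cells contain a minimizer. If instead $f(m)>f(x)$, then $f\ge f(m)$ on the old minor cell, and again the other two cells contain a minimizer.

In both cases the remaining cells are adjacent. The new major cell has potential at most $K_k/2=K_{k+1}$. The new minor cell is the inner child, whose potential is at most $K_k/4=K_{k+1}/2$. This completes the induction.

Apply Lemma 3.2 to a cell that contains a minimizer. The error after $k$ splits is at most
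$$
\tfrac12\,2^{-k}\,\Phi(C_0). \tag{A.2}
$$
Take $k=n-2$. ∎

## B Proofs for the Lower Bounds

### B.1 Consistency of the adversary

Replacing a convex function on an interval by its chord preserves convexity. In a left move, the left slope of the window increases by $\sigma(c'-c)/(c'-a)$ and the right slope is unchanged. This gives the first formula in (5.1), and the second is symmetric. Thus the left slope never decreases, the right slope never increases, and the Lipschitz constant of $F$ never grows.

On receiving a query $x$, the adversary makes moves until $x\notin(a,b)$. It then returns $F(x)$, with the left derivative if $x\le a$ and the right derivative if $x\ge b$. Later moves change $F$ only inside the current interval $(a,b)$. All answers are therefore valid for the final function.

Suppose the two slopes of the window are $-q<0$ and $p>0$. Then $c$ minimizes $F$, and every point outside $(a,b)$ has error at least
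$$
\min\{q(c-a),\;p(b-c)\}. \tag{B.1}
$$

### B.2 Arbitrary methods

*Proof of Theorem 5.2.* Let $\mu=0.285$ and define
$$
z_i=\prod_{j>i}\Bigl(1+\frac{4\mu^j}{1-\mu^j}\Bigr),\qquad i\ge0 .
$$
The first four factors of $z_0$ are below $2.595$, $1.354$, $1.095$ and $1.027$. The logarithm of the product of the remaining factors is at most
$$
\frac{4\mu^5}{(1-\mu)(1-\mu^5)}<0.0106,
$$
so that product is below $1.011$. Multiplying gives $z_0<3.995$. We also have $z_i-1\ge4\mu^{i+1}\ge\mu^i$.

Say that the window is at *level $i$* if its slopes are $-q<0$ and $p=\eta q$, and if $(b-a)/(c-a)=z_i$. Put
$$
h=\sigma(c-a),\qquad \sigma=p+q .
$$
Thus $h$ is the vertical distance at $a$ between the two lines of the window. The *score* of a window at level $i$ is $h\mu^i$.

The adversary starts at level $0$ with $q=1$ and window $(0,\tfrac14,\tfrac{z_0}4)$, and it extends both pieces affinely to $\mathbb R$. The initial score is at least $1/4$.

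Let the window be at level $i$ and let $x$ be the query. Define the threshold $x^*=a+z_{i+1}(c-a)$, which lies in $(c,b)$.

*Case 1: $x\ge x^*$.* Make the right move with $c'=c$ and $b'=x^*$. The window is now at level $i+1$ with the same $h$. The score is multiplied by $\mu$.

*Case 2: $x<x^*$.* Make the left move with $a'=x^*$ and $c'=x^*+(b-x^*)/4$. By the definition of $z_i$,
$$
\frac{c'-x^*}{x^*-a}=\frac14\Bigl(\frac{z_i}{z_{i+1}}-1\Bigr)=\frac{\mu^{i+1}}{1-\mu^{i+1}} .
$$
Together with (5.1), this gives
$$
h'=\sigma'(c'-a')=h\,\frac{c'-x^*}{c'-a}=h\mu^{i+1},
\qquad
\sigma'\ge\frac{\sigma}{z_i}\ge\frac\sigma4 .
$$
Hence $p\le\eta\sigma\le4\eta\sigma'$. The new left slope is $-q'$, where $q'=\sigma'-p\in(0,q]$.

We next restore the ratio of the slopes. Pivot the right line about $(b,F(b))$ until its slope is $p'=\eta q'\le p$. Since $b-a'=4(c'-a')$, the vertical distance at $a'$ becomes
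$$
h''=h'-(p-p')(b-a')\ge h'-\frac{4p}{\sigma'}\,h'\ge(1-16\eta)h'>0 .
$$
The pivot raises the right line to the left of $b$, and $h''>0$. The pivoted line therefore meets the left piece at some $c''\in(a',c']$. So the pivot is a right move, with new kink $c''$ and unchanged endpoint $b$.

Now $(b-a')/(c''-a')\ge4>z_0$. A final right move, which keeps the kink and shortens the window, makes this ratio $z_0$. The window is at level $0$ with score $h''\ge\mu(1-16\eta)\,h\mu^i$.

In both cases $x$ lies outside the new open window, and the score is multiplied by at least $\mu(1-16\eta)$.

Treat the point returned by the method as query number $n+1$. If the final window is at level $i$, then (B.1) bounds the error of this point from below by
$$
q(c-a)\min\{1,\eta(z_i-1)\}\ge\frac h2\,\eta\mu^i\ge\frac\eta8\,[\mu(1-16\eta)]^{n+1}.
$$
The final function is convex and $1$-Lipschitz, so its restriction to $[0,1]$ belongs to $\mathcal F$. ∎

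### B.3 Tilt-invariant methods

*Proof of Theorem 5.4.* Let $\nu=6-4\sqrt2$ and define the *height* of a window by
$$
H=\sigma\,\frac{(c-a)(b-c)}{b-a}.
$$

*Step 1: every query can be excluded while keeping height at least $\nu H$.* Height is unchanged by affine changes of the horizontal coordinate. We may therefore take $(a,c,b)=(0,u,1)$, so that $H=\sigma u(1-u)$. Let
$$
k(y)=\frac{1-\sqrt y}{1+\sqrt y}=\frac{2}{1+\sqrt y}-1 .
$$
This function is convex and decreases from $1$ to $0$ on $[0,1]$. Hence $k(y)+k(1-y)\ge2k(1/2)=\nu$. Choose the threshold $x^*\in(0,1)$ by $k(1-x^*)=\nu u$. Then $k(x^*)\ge\nu(1-u)$.

If the query is at least $x^*$, make the right move with $b'=x^*$ and $c'=1-\sqrt{1-x^*}$. This is allowed because $0<c'<x^*$ and
$$
c'=k(1-x^*)\bigl(1+\sqrt{1-x^*}\bigr)\le2\nu u<u .
$$
By (5.1), the new height is
$$
\frac{\sigma(1-u)}{1-c'}\cdot\frac{c'(x^*-c')}{x^*}=\sigma(1-u)\,k(1-x^*)=\nu H .
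$$

If the query is below $x^*$, make the left move with $a'=x^*$ and $c'=\max\{u,\sqrt{x^*}\}$. When $c'=\sqrt{x^*}$, the symmetric calculation gives the new height $\sigma u\,k(x^*)\ge\nu H$. When $c'=u>\sqrt{x^*}$, the height is multiplied by
$$
\frac{u-x^*}{u(1-x^*)}\ge\frac{1-\sqrt{x^*}}{1-x^*}=\frac1{1+\sqrt{x^*}}>\frac12>\nu .
$$

*Step 2: choosing the tilt.* Start with $F(x)=\frac12|x-\frac12|$ and window $(0,\frac12,1)$, so that $H=1/4$. After $j$ queries, let $t_j$ be the average of the two slopes of the window. Obtain the next query by giving the method the record of $F(x)-t_jx$, and respond as in Step 1. Each tilted function is $1$-Lipschitz, because $|t_j|$ and all slopes of $F$ are at most $1/2$ in absolute value.

A derivative returned on the left of the window is at most the left slope of every later window. It is therefore smaller than every later tilt. Likewise, a derivative returned on the right is larger than every later tilt. So for each $j\le n$, the first $j$ answers under tilt $t_j$ and under tilt $t_n$ form equivalent records.

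By tilt invariance and induction on $j$, the method makes the same queries when it is run on the final function $f(x)=F(x)-t_nx$.

*Step 3: the error.* The two slopes of $f$ in the final window are $\pm\sigma/2$. The method returns a query point, which lies outside $(a,b)$. By (B.1), its error is at least
$$
\frac\sigma2\min\{c-a,\,b-c\}\ge\frac H2\ge\frac{\nu^n}{8}. \qquad ∎
$$

## C Existence of the Rates and the Extension

### C.1 Existence of the optimal rates

*Proof of Proposition 2.2.* Fix either oracle and write $e_n$ for its minimax error. Theorem 5.2 gives $e_n>0$, and clearly $e_n\le1$. We prove that
$$
e_{n+m}\ge\frac{e_n\,e_{m+1}}{32}\qquad(n\ge1,\ m\ge0). \tag{C.1}
$$
The sequence $e_{n+1}/32$ is then supermultiplicative, and Fekete's lemma gives the limit.

Take a method with $n+m$ queries and worst-case error $E$, and let $\gamma=e_n/2$. Stopping it after $n$ queries and returning the best query gives a method with worst-case error at least $e_n$. Hence there are $f\in\mathcal F$ and admissible answers such that $f\ge f^*+\gamma$ at each of the first $n$ queries.

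Let $x_f$ minimize $f$, and write
$$
J=\{x\in[0,1]:f(x)\le f^*+\gamma/4\}=[x_0,x_0+\lambda].
$$
The Lipschitz bound gives $\lambda\ge\gamma/4$.

Let $g\in\mathcal F$ satisfy $g(0)=0$. Extend it to $\mathbb R$ with slope $-1$ on the left and slope $1$ on the right. Define
$$
P(x)=f^*+\frac\gamma2+\frac\gamma{16}\,g\Bigl(\frac{x-x_0}{\lambda}\Bigr),
\qquad
\tilde f=\max\{f,P\}\in\mathcal F .
$$
On $J$ we have $P>f$. The minimum of $P$ is attained in $J$, so $\min\tilde f=\min P$.

Let $x$ be one of the first $n$ queries and put $t=|x-x_f|/\lambda$. The endpoint of $J$ between $x_f$ and $x$ has value $f^*+\gamma/4$, so convexity gives $f(x)-f^*\ge\gamma t/4$. Also $|g((x-x_0)/\lambda)|\le1+t$. Therefore
$$
P(x)-f^*\le\gamma\,\frac{9+t}{16}<\gamma\max\{1,t/4\}\le f(x)-f^* .
$$
The first $n$ answers are thus valid for $\tilde f$, whatever $g$ is.

Each later query $x$ to $\tilde f$ can be answered with one query to $g$, at the point of $[0,1]$ nearest to $(x-x_0)/\lambda$. Map the returned point to $[0,1]$ in the same way. Since $\tilde f\ge P$ and $\min\tilde f=\min P$, its error for $g$ is at most $16E/\gamma$.

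For a general $g\in\mathcal F$, one more query reveals $g(0)$, which we then subtract. This shows $e_{m+1}\le16E/\gamma=32E/e_n$. Taking the infimum over methods proves (C.1). ∎

### C.2 Continuous convex functions

*Proof of Proposition 6.1.* Let $N=\lceil\log_2(4/\varepsilon)\rceil$ and $I=[2^{-N},1-2^{-N}]$. If $x_f$ minimizes $f$, the point $x_f+2^{1-N}(\tfrac12-x_f)$ lies in $I$. By convexity,
$$
\min_I f\le f^*+2^{1-N}V\le f^*+\varepsilon V/2 .
$$

Consider the grid of points $2^{-j}$ and $1-2^{-j}$ for $1\le j\le N$, in increasing order. The chord slopes between consecutive grid points are nondecreasing. Binary search on their signs therefore finds a grid point $y$ of least value with $O(\log N)$ evaluations.

Let $a$ and $b$ be the grid neighbors of $y$, using $y$ itself if a neighbor is missing. Then $[a,b]$ contains a minimizer of $f$ over $I$. With $d=\min\{a,1-b\}$, the spacing of the grid gives $b-a\le3d$.

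Evaluate $f$ at $a/2$, $a$, $b$ and $(1+b)/2$. Let $s_-$ be the chord slope over $[a/2,a]$ and $s_+$ the chord slope over $[b,(1+b)/2]$. Then $C_0=([a,b],s_-,s_+)$ is a cell, and $|s_\pm|\le2V/d$. Hence
$$
\Phi(C_0)\le(b-a)\,\frac{s_+-s_-}{2}\le6V .
$$

Run either algorithm from $C_0$. By (A.1) and (A.2), the error relative to $\min_If$ is at most $\varepsilon V/2$ after $\lceil\frac23\log_2(6/\varepsilon)\rceil$ splits with subgradients, or after $\lceil\log_2(6/\varepsilon)\rceil$ splits with values alone. Adding the error from restricting to $I$ completes the proof. ∎
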